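\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage[font={small,it}]{caption}
\usepackage{amsmath,amssymb,amsthm,algorithm,parskip,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Ball}{\mathbb B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\sd}{sd}
\DeclareMathOperator{\vb}{vb}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Loss}{Loss}
\DeclareMathOperator{\mmse}{mmse}

\title{Contextual Search and Bilateral Trade in Every Norm}
\author{Claude}
\date{Autonomous unpublished manuscript}

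\begin{document}
\maketitle

\begin{abstract}
We determine the minimax regret of contextual search and of contextual bilateral trade in every norm, up to factors polylogarithmic in the dimension. Suppose that the hidden vectors lie in a symmetric convex body $K\subset\R^d$ and the contexts lie in a compact set $X$. Let $\lambda$ be the smallest Gaussian width that $K$ can have in a coordinate system that places $X$ inside the Euclidean unit ball. We show that, over an unbounded horizon, both problems have regret $\widetilde\Theta(\lambda)$. So do low-regret cutting planes and regression with full feedback. By a theorem of Dadush, Nikolov, Talwar and Tomczak-Jaegermann, all four regrets then agree, up to polylogarithmic factors, with the vector balancing constant of discrepancy theory.

Matching bounds were known only for a short list of domains, and the best general upper bounds can be polynomially loose. For $n\times n$ matrices of nuclear norm at most one they give $O(n)$, whereas we show that the regret is $\widetilde\Theta(\sqrt n)$. Our search algorithm has regret $O(\lambda\sqrt{\log d})$ and can be implemented in polynomial time. The factor $\sqrt{\log d}$ is necessary up to $\log\log d$.
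\end{abstract}

\section{Introduction}

A seller who posts a price learns only whether it was accepted, and a broker who proposes a deal learns only whether it went through. When the values behind these decisions are linear in observed features, such bits are enough to keep the total loss bounded forever. The size of the bound depends on what is known in advance. Perhaps only a few features matter, or the features form a matrix and the valuation has low rank. We ask what any given piece of such knowledge is worth.

Throughout, $d\ge2$, the set $K\subset\R^d$ is an origin-symmetric convex body, and $X\subset\R^d$ is compact and spans $\R^d$. An adversary fixes the hidden vectors in $K$ and chooses contexts in $X$ adaptively. The \emph{minimax regret} of a problem is the smallest bound on the expected total loss that a randomized learner can guarantee for all horizons.

\textbf{Contextual search.} A target $z\in K$ is hidden. In round $t$ the learner sees $x_t\in X$, posts $p_t$, loses $|\ip{x_t}z-p_t|$, and is told only whether $\ip{x_t}z\ge p_t$. We write $V_{\rm search}$ for the minimax regret, and $V_{\rm full}$ for the minimax regret when the value $\ip{x_t}z$ itself is revealed after each round.

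\textbf{Low-regret cutting planes.} Here the learner moves first and names a point $m_t$. The adversary answers with some $g_t\in X\cup(-X)$ such that $r_t=\ip{g_t}{z-m_t}\ge0$, and the loss is $r_t$ \cite{GGKMPS}. We write $V_{\rm cut}$ for the minimax regret. A learner for this game also solves contextual search: it posts $\ip{x_t}{m_t}$ and takes $g_t=\pm x_t$ according to the feedback. Hence $V_{\rm full}\le V_{\rm search}\le V_{\rm cut}$. It also solves online inverse linear optimization whenever the differences of available actions lie in $X$ \cite{GGKMPS,Gupta26}.

\textbf{Contextual bilateral trade.} A seller's vector $s\in K$ and a buyer's vector $b\in K$ are hidden. Given $x_t$, the values are $S=\ip{x_t}s$ and $B=\ip{x_t}b$. The broker posts one price $p_t$ and sees only the bit $\one\{S\le p_t\le B\}$. The loss is $(B-S)_+$ if the trade fails and zero otherwise. We write $V_{\rm trade}$ for the minimax regret.

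When $K$ and $X$ are both the Euclidean unit ball, Cosson, Fusco, Gupta, Leonardi, Paes Leme and Russo \cite{CFGLPR} proved that $V_{\rm search}$ and $V_{\rm trade}$ are $\Theta(\sqrt d)$, and Gupta et al.~\cite{Gupta26} proved the same for $V_{\rm cut}$. What takes the place of $\sqrt d$ for an arbitrary pair $(K,X)$?

\subsection{Results}

Let $G$ be a standard Gaussian vector, let $h_K(\xi)=\max_{z\in K}\ip\xi z$, and let $w(K)=\E h_K(G)$ be the Gaussian width. The answer is the quantity
\begin{equation}\label{eq:lambda}
 \lambda=\lambda(K,X)=\min\bigl\{\E h_K(AG): A\text{ invertible},\ X\subseteq A\Ball_2^d\bigr\}.
\end{equation}
If $X$ is the Euclidean unit ball $\Ball_2^d$, then $\lambda=w(K)$.

\begin{theorem}[Every norm]\label{thm:main}
There are universal constants $c,C>0$ such that, for all $K$ and $X$,
\[
 \frac{c\lambda}{\log^{3/2}d}\le V_{\rm full}\le V_{\rm search}\le V_{\rm cut}\le C\lambda\sqrt{\log d},
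 \qquad
 \frac{c\lambda}{\log^{5/2}d}\le V_{\rm trade}\le C\lambda\log d .
\]
The upper bound on $V_{\rm cut}$ is attained by a deterministic learner. Each lower bound uses at most $d$ contexts, all fixed in advance.
\end{theorem}

Thus, in every norm, a deterministic learner that commits to a point and receives one bit does as well, up to $O(\log^2d)$, as a randomized learner that sees every value. The search algorithm has a polynomial-time implementation by sampling (Remark~\ref{rem:time}).

\paragraph{Regret and discrepancy.} The \emph{vector balancing constant} is
\[
 \vb(K,X)=\sup_{n}\ \sup_{x_1,\dots,x_n\in\operatorname{conv}(X\cup -X)}\ \min_{\chi\in\{\pm1\}^n}h_K\Bigl(\sum_i\chi_ix_i\Bigr).
\]
For $K=\Ball_1^d$, the choices $X=\Ball_1^d,\Ball_2^d,\Ball_\infty^d$ give the Beck--Fiala, Koml\'os and Spencer problems. The parameter $\lambda$ was introduced in this setting by Dadush, Nikolov, Talwar and Tomczak-Jaegermann \cite{DNTT}. They showed that it is captured by a convex program and that $c\vb\le\lambda\le C\vb\log^{5/2}d$. With Theorem~\ref{thm:main}, this identifies four sequential problems with a static one.

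\begin{corollary}\label{cor:vb}
Each of $V_{\rm full}$, $V_{\rm search}$, $V_{\rm cut}$ and $V_{\rm trade}$ lies between $c\vb(K,X)/\log^{5/2}d$ and $C\vb(K,X)\log^{7/2}d$.
\end{corollary}

\paragraph{Comparison with earlier bounds.} For $X=\Ball_2^d$, Sakaue \cite{Sakaue} recently proved $V_{\rm cut}=O(\omega_{\psi_1}(K))$. Here $\omega_{\psi_1}(K)$ is the supremum of $\E h_K(Z)$ over centered random vectors $Z$ whose marginals in unit directions have subexponential norm at most one. This is always $\Omega(w(K))$, and it can be polynomially larger. For example, let $Z$ be the outer product of two independent random sign vectors in $\R^n$. Its marginals are Rademacher chaoses of degree two, so they have subexponential norm $O(1)$, while its operator norm is $n$. The nuclear-norm ball therefore has $\omega_{\psi_1}=\Omega(n)$, although its Gaussian width is $\Theta(\sqrt n)$. For bilateral trade, we know of no earlier bound that benefits from sparsity or low rank. Table~\ref{tab:results} gives examples.

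\begin{table}[htbp]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
$K$ is the convex hull of & Search \cite{Sakaue} & Trade \cite{CFGLPR} & \textbf{This paper} (both)\\
\hline
a symmetric subset of $\Ball_2^d$ & $O(\omega_{\psi_1}(K))$ & $O(\sqrt d)$ & $\widetilde\Theta(w(K))$\\
$k$-sparse unit vectors & $\widetilde O(\sqrt k)$ & $O(\sqrt d)$ & $\widetilde\Theta(\sqrt k)$\\
rank-one $n\times n$ matrices of unit norm & $O(n)$ & $O(n)$ & $\widetilde\Theta(\sqrt n)$\\
rank-$r$ $n\times n$ matrices of unit norm & $O(n)$ & $O(n)$ & $\widetilde\Theta(\sqrt{rn})$\\
\hline
\end{tabular}
\caption{Regret for contexts in the Euclidean (Frobenius) unit ball. Tildes hide powers of $\log d$.}
\label{tab:results}
\end{table}

\paragraph{The logarithmic factors.} Some logarithmic loss cannot be avoided. For $K=\Ball_1^d$ and coordinate contexts, $V_{\rm full}\le1$ and $\lambda=O(\sqrt{\log d})$, but $V_{\rm search}=\Omega(\log d/\log\log d)$ (Proposition~\ref{prop:sep}). So no single parameter describes all four problems up to constants, and our upper bound for search is sharp in terms of $\lambda$ up to $\log\log d$. We do not know the best exponents in the other inequalities, and our trade algorithm is not efficient. On the Euclidean ball itself, the bounds of \cite{CFGLPR,Gupta26} are better than ours by logarithmic factors.

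\subsection{Our Techniques}

Both upper bounds combine two potentials. A Gaussian potential has size comparable to $\lambda$ and pays for nearly all of the loss, but it overlooks events of probability $d^{-O(1)}$. The trace-square-root potential of \cite{CFGLPR} can be polynomially too large, but it is very sensitive to rare events. We give it a polynomially small weight and charge it only for what the Gaussian potential overlooks.

\paragraph{Search.} The learner keeps a concave score for every candidate target. It perturbs the score by a Gaussian linear term of size about $\sqrt{\log d}$ and plays the expected maximizer. The update includes an absolute-value penalty, which cancels the cost of the step except on a rare Gaussian event. On its own, this would leave a small error in every round, and so a dependence on the horizon. A weak quadratic penalty makes the error proportional to the decrease of a trace square root, so that the errors are summable.

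\paragraph{Trade.} We first treat a known prior. The Gaussian potential is now the information carried by noisy copies of the hidden pair, summed over noise levels. Its size is controlled by the Gaussian width through the relation between mutual information and estimation error. The difficult case is a price that rarely fails, but whose failures occasionally forfeit a huge gain. Noisy copies do not detect such failures, but the variance of $B-S$ does. A one-round minimax argument then removes the prior.

\paragraph{Lower bounds.} Optimality in \eqref{eq:lambda} yields a Gaussian prior that fits inside $K$ and remains uncertain along many contexts. For trade we add a second Gaussian vector, which makes the gap between buyer and seller comparable to that uncertainty.

\subsection{Related Work}

Contextual search grew out of feature-based pricing \cite{KL03,CLPL}. Paes Leme and Schneider \cite{PLS} obtained the first horizon-independent bound by tracking all the intrinsic volumes of the set of consistent targets. Gaussian width is proportional to the first intrinsic volume, so Theorem~\ref{thm:main} shows that this one nearly determines the regret for Euclidean contexts. Liu, Paes Leme and Schneider \cite{LPS} reached $O(d\log d)$ and began the study of structured classes, with $\widetilde O(k^2)$ for $k$-sparse targets. With full feedback, the deterministic regret is characterized by tree dimensions \cite{LPS,Attias} and bounded by an entropy integral \cite{DMM}.

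Gollapudi et al.~\cite{GGKMPS} introduced the cutting-plane game. Cai et al.~\cite{Cai} gave a regret of $O(d)$, which Gupta et al.~\cite{Gupta26} improved to $O(\sqrt d)$. The closest work on general domains is that of Sakaue \cite{Sakaue}. His bound also tolerates corrupted feedback, and he shows that it is optimal for small-loss convex optimization on $\ell_p$ balls, ellipsoids, boxes and the simplex. We use his kind of accounting, a linear gain minus a fraction of its absolute value, and we take the self-normalized quadratic update from \cite{Cai}. The expected perturbed maximizer is the perturbed leader of \cite{KV} and a relative of the functional Steiner point \cite{Sellke}. Its stability under Gaussian shifts is in the spirit of \cite{Abernethy}.

Contextual bilateral trade is due to Gaucher et al.~\cite{Gaucher}. With one bit and one price, the regret was bounded by $O(d6^d)$ in \cite{CFGLPR0} and by $O(\sqrt d)$ in \cite{CFGLPR}. We follow the plan of the latter paper: a trade-or-information inequality, followed by one-round minimax. The link between Gaussian width and integrated estimation error comes from Zadik \cite{Zadik} and Pathak and Zhivotovskiy \cite{PZ}. Our use of first-order optimality together with $K$-convexity follows the analysis of $\lambda$ in \cite{DNTT}.

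\subsection{Notation}\label{sec:notation}

We write $|\cdot|$ for the Euclidean norm, $\|v\|_H=\sqrt{v^\top Hv}$ for a matrix $H\succ0$, and $\|\cdot\|_K$ for the norm with unit ball $K$. The letters $c,C$ denote universal constants.

The minimum in \eqref{eq:lambda} is attained. Indeed, the objective depends only on $AA^\top$, it is coercive because $K$ contains a ball, and the feasible matrices $AA^\top$ form a closed set that is bounded away from the singular ones because $X$ spans $\R^d$. The substitution $x\mapsto A^{-1}x$, $z\mapsto A^\top z$ preserves all four problems, and scaling $K$ scales both $\lambda$ and the regrets. From now on we therefore assume
\begin{equation}\label{eq:normal}
 X\subseteq\Ball_2^d,\qquad w(K)=\lambda=1,\qquad K\subseteq2\Ball_2^d .
\end{equation}
The last inclusion holds because $w(K)\ge\E|\ip Gz|=\sqrt{2/\pi}\,|z|$ for each $z\in K$.

We need two facts from \cite{CFGLPR}.

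\begin{lemma}[\cite{CFGLPR}]\label{lem:old}
Let $|x|\le1$.
\begin{enumerate}
\item[(a)] The map $\Sigma\mapsto\Tr\sqrt\Sigma-\sqrt{x^\top\Sigma x}$ is nondecreasing and concave on the positive-semidefinite cone. Consequently, for a square-integrable random vector $U$ and any signal $Y$,
\[
 \Tr\sqrt{\Cov(U)}-\E\Tr\sqrt{\Cov(U\mid Y)}\ge\sd(\ip xU)-\E\sd(\ip xU\mid Y)\ge0.
\]
\item[(b)] Let $Z$ have mean $\mu$ and standard deviation $\sigma$, let $Y$ be a bit, and put $\Delta=\sigma-\E\sd(Z\mid Y)$. If $E$ is one of the two outcomes of $Y$ and $\P(E)>0$, then
\[
 \sqrt{\P(E)}\,\bigl|\sd(Z\mid E)-\sigma\bigr|\le\sqrt{2\sigma\Delta},\qquad
 \Bigl|\,\|(Z-\mu)\one_E\|_{L^2}-\sigma\sqrt{\P(E)}\,\Bigr|\le\sqrt{2\sigma\Delta}.
\]
\end{enumerate}
\end{lemma}

\section{Contextual Search}\label{sec:search}

We give the algorithm for the cutting-plane game, which covers contextual search. Rounds with $g_t=0$ cost nothing and are skipped. Set
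\[
 L=100\sqrt{\ln(2d)},\qquad \tau=\frac1{4L\sqrt d}.
\]
For a continuous score $u:K\to\R$, define the potential
\[
 \Phi(u)=\E\max_{y\in K}\bigl[\ip{LG}y+u(y)\bigr].
\]
Evaluating the maximum at a fixed $y$ shows that $\Phi(u)\ge\max_Ku$.

\begin{algorithm}[H]
\caption{Perturbed Cutting Planes}\label{alg:search}
Initialize $u_1(y)=-|y|^2/2$ and $H_1=I$. For $t=1,2,\dots$:
\begin{enumerate}
\item Let $y_t(\xi)$ maximize $\ip\xi y+u_t(y)$ over $y\in K$, and let $\bar m_t=\E\,y_t(LG)$.
\item Play any $m_t$ with $\|m_t-\bar m_t\|_{H_t}\le\frac1{t(t+1)}$, for instance $m_t=\bar m_t$.
\item Receive $g_t$. With $\nu_t=\|g_t\|_{H_t^{-1}}$ and $\rho_t(y)=\ip{g_t}{y-m_t}$, update
\[
 u_{t+1}=u_t+\rho_t-\frac12|\rho_t|-\frac{\tau}{2\nu_t}\rho_t^2,\qquad
 H_{t+1}=H_t+\frac\tau{\nu_t}g_tg_t^\top .
\]
\end{enumerate}
\end{algorithm}

By induction, $H_t\succeq I$ and $u_t(y)+\frac12\|y\|_{H_t}^2$ is concave. So the maximizer is unique, and for all $y\in K$,
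\begin{equation}\label{eq:strong}
 \ip\xi y+u_t(y)\le\ip\xi{y_t(\xi)}+u_t(y_t(\xi))-\tfrac12\|y-y_t(\xi)\|_{H_t}^2 .
\end{equation}
Adding two instances of this inequality and applying Cauchy--Schwarz gives
\begin{equation}\label{eq:lip}
 \|y_t(\xi)-y_t(\xi')\|_{H_t}\le\|\xi-\xi'\|_{H_t^{-1}}\le|\xi-\xi'|.
\end{equation}

\begin{theorem}[Cutting Planes and Search]\label{thm:search}
Under \eqref{eq:normal}, Algorithm~\ref{alg:search} satisfies $\sum_{t=1}^Tr_t\le420\sqrt{\ln(2d)}$ for every $z\in K$, every adversary and every $T$.
\end{theorem}

\begin{proof}
The main step is that an update barely increases the potential. We prove this in Appendix~\ref{app:search}.

\begin{lemma}[One-round stability]\label{lem:stable}
In every round, $\Phi(u_{t+1})\le\Phi(u_t)+5\nu_t^2e^{-L^2/1000}+\frac32|m_t-\bar m_t|$.
\end{lemma}

We first sum the errors. The Sherman--Morrison formula gives $g_t^\top H_{t+1}^{-1}g_t=\nu_t^2/(1+\tau\nu_t)$. Since $H_{t+1}^{-1}\preceq H_t^{-1}$ and $\tau\nu_t\le1$, Lemma~\ref{lem:old}(a) yields
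\[
 \Tr H_t^{-1/2}-\Tr H_{t+1}^{-1/2}\ge\nu_t-\frac{\nu_t}{\sqrt{1+\tau\nu_t}}\ge\frac{\tau\nu_t^2}4 .
\]
Hence $\sum_t\nu_t^2\le4d/\tau$. Also $\Phi(u_1)\le Lw(K)=L$. For every $t$ we conclude that
\begin{equation}\label{eq:cap}
 \max_Ku_t\le\Phi(u_t)\le L+80Ld^{3/2}(2d)^{-10}+\tfrac32\le L+2 .
\end{equation}

Next we show by induction that the score of the true target satisfies
\begin{equation}\label{eq:score}
 u_t(z)\ge-2+\frac14\sum_{i<t}r_i .
\end{equation}
For $t=1$ this holds because $|z|\le2$. Suppose that it holds at time $t$, so that $u_t(z)\ge-2$. Then \eqref{eq:strong} with $\xi=0$ and \eqref{eq:cap} give $\|z-y_t(0)\|_{H_t}\le\sqrt{2L+8}$. By \eqref{eq:lip}, we have $\|\bar m_t-y_t(0)\|_{H_t}\le L\sqrt d$. Therefore
\[
 0\le r_t\le\nu_t\|z-m_t\|_{H_t}\le\nu_t\bigl(\sqrt{2L+8}+L\sqrt d+1\bigr)\le2L\sqrt d\,\nu_t .
\]
The quadratic penalty at $z$ is thus $\tau r_t^2/(2\nu_t)\le r_t/4$, and $u_{t+1}(z)\ge u_t(z)+r_t/2-r_t/4$. This proves \eqref{eq:score}. Comparing it with \eqref{eq:cap} gives $\sum_{t\le T}r_t\le4(L+4)$.
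\end{proof}

\begin{remark}[Running time]\label{rem:time}
Suppose that we are given the matrix $A$ and a separation oracle for $K$ with inner and outer radii, and count arithmetic operations and oracle calls. Any feasible $A$ may be used, with $\E h_K(AG)$ in place of $\lambda$. By \eqref{eq:lip} and Gaussian concentration, the average of $n$ samples of $y_t(LG)$ is within $L(\sqrt d+\sqrt{2\ln(1/\delta)})/\sqrt n$ of $\bar m_t$ in the $H_t$-norm, except with probability $\delta$. Each sample is a concave maximization over $K$, and \eqref{eq:strong} turns accuracy in value into accuracy in the $H_t$-norm. Its coefficients are polynomially bounded, because $\|H_{t+1}\|\le\|H_t\|+\tau\|H_t\|^{1/2}$ for the operator norm. A union bound over rounds shows that Theorem~\ref{thm:search} holds with probability $1-\delta$ using $\operatorname{poly}(d,t,\log(1/\delta))$ operations in round $t$.
\end{remark}

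\section{Contextual Bilateral Trade}\label{sec:trade}

Write $\theta=(s,b)$ and $\Theta=K\times K$. For a fixed context and a price $p$, let $Y_p=\one\{S\le p\le B\}$ and $\ell_p=(B-S)_+(1-Y_p)$. Both are functions of $\theta$.

\subsection{Bayesian Contextual Bilateral Trade}

Fix the parameters
\[
 R=(2\cdot10^7d)^2,\qquad n=\lceil\log_2R\rceil,\qquad \epsilon_j=2^{-j},\qquad a_j=8\epsilon_j\max\{n,j^2/n\}\quad(j\ge1).
\]
The weights are chosen so that
\begin{equation}\label{eq:weights}
 \sum_{j\ge1}\frac{\epsilon_j}{a_j}\le1\qquad\text{and}\qquad a_j\ge8\sqrt{\ln R}\;\epsilon_j .
\end{equation}
Given a prior $\pi$ on $\Theta$, let $\theta\sim\pi$ and $W_j=\theta+\epsilon_jG$, where $G\in\R^{2d}$ is independent of $\theta$. These noisy copies occur only in the analysis. With $I(\cdot\,;\cdot)$ denoting mutual information in nats, define
\[
 \Psi(\pi)=\sum_{j\ge1}a_jI(\theta;W_j)+\frac1d\Tr\sqrt{\Cov(b-s)} .
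\]
The next two lemmas say that this potential is small and that it pays for the lost gain. They are proved in Appendix~\ref{app:trade}.

\begin{lemma}[Size of the potential]\label{lem:size}
The function $\Psi$ is concave and weakly continuous, and $0\le\Psi\le C\log d$.
\end{lemma}

\begin{lemma}[Trade or information across scales]\label{lem:toi}
For every prior $\pi$ on $\Theta$ and every context with $|x|\le1$, there is a price $p$ such that $\P(S=p)=\P(B=p)=0$ and
\[
 \E\,\ell_p\le2^{18}\bigl(\Psi(\pi)-\E\,\Psi(\pi\mid Y_p)\bigr),
\]
where $\pi\mid Y_p$ is the posterior after the trade bit.
\end{lemma}

Posting this price under the current posterior and telescoping gives Bayesian regret $O(\log d)$.

\subsection{Adversarial Contextual Bilateral Trade}

Let $\mathcal M$ be the set of continuous functions $\phi:\Theta\to\R$ with $\int\phi\,d\pi\ge\Psi(\pi)$ for every prior $\pi$. Point masses show that every $\phi\in\mathcal M$ is nonnegative. Since $\Psi$ is concave and weakly continuous, the Hahn--Banach theorem gives
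\begin{equation}\label{eq:dual}
 \Psi(\pi)=\inf_{\phi\in\mathcal M}\int\phi\,d\pi .
\end{equation}
The broker's state is an element of $\mathcal M$. A \emph{plan} $(p,\phi_0,\phi_1)$ consists of a price and a next state for each value of the bit.

\begin{lemma}[One lottery for all pairs]\label{lem:lottery}
For every $\phi\in\mathcal M$, every context and every $\gamma>0$, there is a finitely supported lottery over plans such that
\[
 \E\bigl[2^{-18}\ell_p(\theta)+\phi_{Y_p(\theta)}(\theta)\bigr]\le\phi(\theta)+\gamma\qquad\text{for all }\theta\in\Theta .
\]
\end{lemma}

\begin{proof}
The excess cost of a plan is the bounded function $f(\theta)=2^{-18}\ell_p(\theta)+\phi_{Y_p(\theta)}(\theta)-\phi(\theta)$. Given a prior $\pi$, take $p$ from Lemma~\ref{lem:toi}. Use \eqref{eq:dual} to choose $\phi_0$ and $\phi_1$ whose integrals under the two posteriors exceed $\Psi$ by less than $\gamma$. Then $\int f\,d\pi<\Psi(\pi)-\int\phi\,d\pi+\gamma\le\gamma$.

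The function $f$ is continuous outside the set $\{S=p\}\cup\{B=p\}$, which is $\pi$-null. By the portmanteau theorem, $\int f\,d\pi'<\gamma$ for all $\pi'$ in a weak neighborhood of $\pi$. The space of priors is weakly compact, so there are finitely many plans, with excess costs $f_1,\dots,f_N$, such that $\min_i\int f_i\,d\pi<\gamma$ for every $\pi$.

It follows that every point in the closed convex hull of the bounded set $\{(f_i(\theta))_{i\le N}:\theta\in\Theta\}$ has a coordinate that is at most $\gamma$. The minimax theorem in $\R^N$ supplies a probability vector $q$ with $\sum_iq_if_i(\theta)\le\gamma$ for all $\theta$.
\end{proof}

\begin{algorithm}[H]
\caption{Bilateral Trade in Any Norm}\label{alg:trade}
Start from the constant function $\phi^1=\sup_\pi\Psi(\pi)$. For $t=1,2,\dots$:
\begin{enumerate}
\item Receive $x_t$ and draw $(p,\phi_0,\phi_1)$ from the lottery of Lemma~\ref{lem:lottery} for $\phi^t$, $x_t$ and $\gamma=2^{-t}$.
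\item Post $p$, observe the trade bit $Y$, and set $\phi^{t+1}=\phi_Y$.
\end{enumerate}
\end{algorithm}

\begin{theorem}[Bilateral Trade]\label{thm:trade}
Under \eqref{eq:normal}, Algorithm~\ref{alg:trade} has expected total loss at most $C\log d$ for every $\theta\in\Theta$, every adaptive context sequence and every horizon.
\end{theorem}

\begin{proof}
Apply Lemma~\ref{lem:lottery} conditionally on the history and the context, and sum over rounds. Since $\phi^{T+1}\ge0$, the expected loss is at most $2^{18}(\sup\Psi+1)$. Now use Lemma~\ref{lem:size}.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

We use Pisier's bound on the $K$-convexity constant \cite[Chapter 2]{Pisier}. It states that, for every norm on $\R^d$ and every bounded measurable $f:\R^d\to\R^d$, the matrix $Q=\E[f(G)G^\top]$ satisfies
\begin{equation}\label{eq:pisier}
 \E\|QG\|^2\le(C_0\log d)^2\,\E\|f(G)\|^2 ,
\end{equation}
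where $C_0$ is universal.

\begin{lemma}[A hard Gaussian prior]\label{lem:prior}
There are a symmetric matrix $M$ and numbers $\sigma_1\ge\dots\ge\sigma_d\ge0$ such that:
\begin{enumerate}
\item[(i)] $\E\|\zeta\|_K\le1/100$ for every centered Gaussian vector $\zeta$ with covariance $\preceq M^2$;
\item[(ii)] for every $k\le d$ and every subspace $F$ of dimension less than $k$, some $x\in X$ satisfies $\dist(Mx,F)\ge\sigma_k$;
\item[(iii)] $\sum_k\sigma_k\ge c/\log^{3/2}d$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Q=\E[\nabla h_K(G)G^\top]$. This is the Hessian at zero of the convex function $\xi\mapsto\E h_K(\xi+G)$, so it is symmetric and positive semidefinite. Its eigenvalues $q_1\ge q_2\ge\cdots$ sum to $\E\ip{\nabla h_K(G)}G=w(K)=1$. Put
\[
 \kappa=100C_0\log d,\qquad M=Q/\kappa,\qquad\sigma_k=\frac1\kappa\Bigl(\sum_{j\ge k}q_j^3\Bigr)^{1/2}.
\]
Since $\nabla h_K(G)\in K$ almost surely, \eqref{eq:pisier} gives $\E\|MG\|_K\le1/100$. Adding an independent centered Gaussian vector cannot decrease an expected norm, so (i) follows.

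For (ii), let $U\succeq0$ and $\beta=\max_{x\in X}x^\top Ux$. For small $t>0$, the matrix $A_t=((1-t\beta)I+tU)^{-1/2}$ is feasible in \eqref{eq:lambda}. The identity matrix is optimal, so
\[
 0\le\frac{d}{dt}\,\E h_K(A_tG)\Big|_{t=0}=\frac12\bigl(\beta-\Tr(UQ)\bigr).
\]
Take $U=QPQ$, where $P$ is the orthogonal projection onto $F^\perp$. We obtain
\[
 \max_{x\in X}|PQx|^2\ge\Tr(PQ^3)\ge\sum_{j\ge k}q_j^3 .
\]

For (iii), set $q_j=0$ for $j>d$. H\"older's inequality gives
\[
 1=\sum_jq_j\le\Bigl(\sum_j\sqrt j\,q_j^{3/2}\Bigr)^{2/3}(1+\ln d)^{1/3}.
\]
Since $\kappa\sigma_k\ge\sqrt k\,q_{2k-1}^{3/2}$, grouping the terms $j=2k-1$ and $j=2k$ gives $\sum_j\sqrt j\,q_j^{3/2}\le2\sqrt2\,\kappa\sum_k\sigma_k$. These two bounds prove (iii).
\end{proof}

In the next two proofs the prior puts a little mass outside $K$. We extend the learner arbitrarily to such inputs and count only the loss incurred when the hidden vectors lie in $K$. Averaging then produces a hard instance in $K$.

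\begin{proposition}[Lower bound with full feedback]\label{prop:full}
Under \eqref{eq:normal}, $V_{\rm full}\ge c/\log^{3/2}d$.
\end{proposition}

\begin{proof}
By (ii), we can choose $x_1,\dots,x_d$ so that $Mx_k$ is at distance at least $\sigma_k$ from the span of $Mx_1,\dots,Mx_{k-1}$. Let $z=MG$. Given the earlier values, $\ip{x_k}z=\ip{Mx_k}G$ is Gaussian with standard deviation at least $\sigma_k$. Every price therefore misses it by at least $\sigma_k/2$ with probability at least $0.6$. By (i), $\P(z\notin K)\le0.01$. The expected loss on the event $z\in K$ is thus at least $\sum_k\sigma_k/4$, and (iii) applies.
\end{proof}

\begin{proposition}[Lower bound for bilateral trade]\label{prop:trade}
Under \eqref{eq:normal}, $V_{\rm trade}\ge c/\log^{5/2}d$.
\end{proposition}

\begin{proof}
By (iii) and the bound $\sum_{k\le d}1/k\le1+\ln d$, there is a $k$ for which $\sigma=\sigma_k$ satisfies $k\sigma\ge c/\log^{5/2}d$. Choose $x_1,\dots,x_k\in X$ to maximize the volume spanned by the vectors $Mx_t$. By (ii) this volume is positive, and each $Mx_t$ is at distance at least $\sigma$ from the span of the others, since otherwise an exchange would increase the volume.

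Let $N$ be the matrix with rows $(Mx_t)^\top$, and let $\Sigma=NN^\top$. The distance bound says that $(\Sigma^{-1})_{tt}\le\sigma^{-2}$ for all $t$. Hence at least $k/2$ eigenvalues of $\Sigma$ are at least $\sigma^2/2$. Let $P$ project onto the corresponding eigenvectors. With $G'\in\R^k$ an independent standard Gaussian vector, put
\[
 s=MG,\qquad\zeta=\frac\sigma{\sqrt2}\,MN^\top\Sigma^{-1}PG',\qquad b=s+\zeta .
\]
The matrix $\frac\sigma{\sqrt2}N^\top\Sigma^{-1}P$ has operator norm at most one, so $\Cov(\zeta)\preceq M^2$. By (i), both $s$ and $b$ lie in $K$ with probability at least $0.98$.

Present $x_1,\dots,x_k$ in order. The gap in round $t$ is $\ip{x_t}\zeta=\frac\sigma{\sqrt2}(PG')_t$, which has variance $\sigma^2P_{tt}/2$. Since $\Tr P\ge k/2$ and $P_{tt}\le1$, at least $k/3$ rounds have $P_{tt}\ge1/4$. In each of them the gap lies in $[\sigma/4,\sigma]$ with probability at least $0.15$.

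Even given $\zeta$ and all earlier values, the seller's value is Gaussian with standard deviation at least $\sigma$. If the gap is at most $\sigma$, any price therefore produces a trade with probability at most $1/\sqrt{2\pi}<0.4$. So in each of these $k/3$ rounds, with probability at least $0.15\cdot0.6-0.02$, the pair lies in $K\times K$ and the loss is at least $\sigma/4$. The expected total loss is at least $ck\sigma$.
\end{proof}

Theorems~\ref{thm:search} and~\ref{thm:trade} and Propositions~\ref{prop:full} and~\ref{prop:trade} together prove Theorem~\ref{thm:main}.

\begin{remark}[Bodies that are not symmetric]
A convex body $K$ lies in a translate of $K-K$, and $\lambda(K-K,X)=2\lambda(K,X)$. So both upper bounds hold without symmetry. We also have $V_{\rm full}\ge c\lambda/\log^{5/2}d$. To see this, choose $k$, $\sigma$ and $x_1,\dots,x_k$ as above for $K-K$, and let $D=\{(\ip{x_t}z)_{t\le k}:z\in K\}$. The vector $NG$ has density at most $(\sqrt{2\pi}\sigma)^{-k}$ and lies in $D-D$ with probability at least $0.99$. The Rogers--Shephard inequality $\vol(D-D)\le4^k\vol(D)$ then gives $\vol(D)\ge(c\sigma)^k$. Let the values $(Z_t)$ be uniform on $D$. The conditional entropy of $Z_t$ given the earlier values is at most $\ln(2e\,\E|Z_t-p_t|)$. The chain rule and the AM--GM inequality give $\sum_t\E|Z_t-p_t|\ge ck\sigma$.
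\end{remark}

\appendix

\section{Supporting Proofs for Contextual Search}\label{app:search}

\subsection{A One-Dimensional Gaussian Lemma}

\begin{lemma}\label{lem:scalar}
Let $N$ be a centered Gaussian variable with standard deviation $\sigma\ge20$, and let $\psi:\R\to\R$ be nondecreasing and $\beta$-Lipschitz. Then
\[
 \E\bigl[\psi(N+\tfrac32)-\psi(N)\bigr]\le\tfrac13\,\E|\psi(N)|+3\beta e^{-\sigma^2/1000}.
\]
\end{lemma}

\begin{proof}
The left side equals $\int\psi'(v)\,\P(v-\frac32\le N\le v)\,dv$. Since $\psi(0)$ is a median of $\psi(N)$,
\[
 \E|\psi(N)|\ge\E|\psi(N)-\psi(0)|=\int\psi'(v)\,\P(N\ge|v|)\,dv .
\]
Suppose that $|v|\le\sigma^2/20$. The density of $N$ at any point of $[v-\frac32,v]$ exceeds its density at any point of $[|v|,|v|+10]$ by a factor of at most
\[
 \exp\Bigl(\frac{11.5\,(2|v|+10)}{2\sigma^2}\Bigr)\le e^{0.72}<2.1 .
\]
Comparing the lengths of the two intervals gives $\P(v-\frac32\le N\le v)\le\frac13\P(N\ge|v|)$. The remaining values of $v$ contribute at most $\frac32\beta\,\P(|N|>\sigma^2/20-\frac32)\le3\beta e^{-\sigma^2/1000}$.
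\end{proof}

\subsection{Proof of Lemma~\ref{lem:stable}}

Drop the index $t$. The quadratic penalty can only lower $\Phi$. The map $r\mapsto r-\frac12|r|$ is $\frac32$-Lipschitz, so replacing $m$ by $\bar m$ changes the new score by at most $\frac32|m-\bar m|$. It therefore suffices to bound $\Phi(u^+)$ for $u^+=u+\rho-\frac12|\rho|$, where $\rho(y)=\ip g{y-\bar m}$.

Let $f(\xi)=\max_{y\in K}[\ip\xi y+u(y)]$, and define $f^+$ in the same way from $u^+$. The function $f$ is convex and has gradient $y(\xi)$. Put $\psi(\xi)=\ip g{y(\xi)-\bar m}$. Then $\E\psi(LG)=0$. Along every line $v\mapsto\xi+vg$, the function $\psi$ is nondecreasing by convexity, and it is $\nu^2$-Lipschitz in $v$ by \eqref{eq:lip}.

For each $a\in\{\frac12,\frac32\}$ we have $\rho-\frac12|\rho|\le a\rho$. Together with the convexity of $f$, this gives
\[
 f^+(\xi)\le f(\xi+ag)-a\ip g{\bar m}\le f(\xi)+a\,\psi(\xi+ag).
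\]
Choose $a=\frac12$ if $\psi(\xi)\ge0$ and $a=\frac32$ otherwise. By the monotonicity of $\psi$,
\[
 f^+(\xi)-f(\xi)\le\psi(\xi)-\tfrac12|\psi(\xi)|+\tfrac32\bigl[\psi(\xi+\tfrac32g)-\psi(\xi)\bigr].
\]
Now take $\xi=LG$ and write it as $\xi_0+Ng$ with $\xi_0\perp g$. The variable $N$ is independent of $\xi_0$ and has standard deviation $L/|g|\ge L$. Apply Lemma~\ref{lem:scalar} conditionally on $\xi_0$ and take expectations. The first term has mean zero, and the terms in $\E|\psi|$ cancel. What remains is at most $\frac92\nu^2e^{-L^2/1000}$. \qed

\section{Supporting Proofs for Bilateral Trade}\label{app:trade}

\subsection{Proof of Lemma~\ref{lem:size}}

Mutual information is concave in the law of the input. The trace term is concave by the law of total covariance and Lemma~\ref{lem:old}(a) with $x=0$. Each term is weakly continuous: $\Theta$ is compact, so covariances converge, and the entropy of $W_j$ converges by dominated convergence.

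Since $|\theta|^2\le8$, the Gaussian channel bound gives $I(\theta;W_j)\le d\ln(1+8\cdot4^j)\le Cdj$. The series defining $\Psi$ therefore converges uniformly, which proves continuity. Its terms with $j>n$ sum to at most $Cdn^22^{-n}\le C$. The trace term is at most $\frac1d\sqrt{16d}\le4$. Since $n\le C\log d$, it remains to prove
\begin{equation}\label{eq:area}
 \sum_{j\ge1}\epsilon_jI(\theta;W_j)\le8 .
\end{equation}

Let $\iota(v)=I(\theta;v\theta+G)$, and let $\mmse(v)$ be the least mean squared error in estimating $\theta$ from $v\theta+G$. The identity of Guo, Shamai and Verd\'u \cite{GSV} states that $\iota'(v)=v\mmse(v)$. Since $\iota$ is nondecreasing, Tonelli's theorem gives
\[
 \sum_j\epsilon_jI(\theta;W_j)\le2\int_0^\infty\iota(1/\epsilon)\,d\epsilon=2\int_0^\infty\frac{\iota(v)}{v^2}\,dv=2\int_0^\infty\mmse(v)\,dv .
\]
We bound the last integral by the least-squares argument of \cite{Zadik,PZ}. Let
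\[
 F(v)=\max_{y\in\Theta}\Bigl[\ip G{y-\theta}-\frac v2|y-\theta|^2\Bigr]\ge0 .
\]
For $v>0$, the maximizer $\hat y_v$ is the projection of $\theta+G/v$ onto $\Theta$, so it is an estimator of $\theta$. Also $F'(v)=-\frac12|\hat y_v-\theta|^2$. Therefore $\int_0^\infty\mmse(v)\,dv\le2\,\E F(0)=2w(\Theta)=4$, and \eqref{eq:area} follows. \qed

\subsection{Proof of Lemma~\ref{lem:toi}}

Call a price \emph{regular} if it is an atom of neither $S$ nor $B$. All but countably many prices are regular. Let $Z=B-S$, with mean $\mu$ and standard deviation $\sigma$, and note that $|S|,|B|\le2$. Define
\[
 \alpha(p)=\P(Y_p=1),\qquad\Gamma=\E Z_+=\int_\R\alpha(p)\,dp,\qquad\Loss(p)=\E\,\ell_p\le\Gamma .
\]
To measure what the bit reveals, put $J_j(p)=I(Y_p;W_j)$ and $\Delta(p)=\sigma-\E\sd(Z\mid Y_p)$, and let
\[
 D(p)=\sum_ja_jJ_j(p)+\frac{\Delta(p)}d,\qquad\overline D=\sup_{p\text{ regular}}D(p).
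\]
The chain rule gives $I(\theta;W_j)=J_j(p)+I(\theta;W_j\mid Y_p)$. With Lemma~\ref{lem:old}(a), this shows that $D(p)\le\Psi(\pi)-\E\Psi(\pi\mid Y_p)$. In particular $\overline D$ is finite, and it suffices to find a regular price with $\Loss(p)\le2^{18}D(p)$.

Let $S_j$ and $B_j$ be the seller's and buyer's values computed from $W_j$. They differ from $S$ and $B$ by independent centered Gaussian errors of standard deviation at most $\epsilon_j$. Let $E$ be an outcome of $Y_p$ with positive probability. Then $J_j(p)$ is at least $\P(E)$ times the relative entropy of the law of $W_j$ given $E$ with respect to the law of $W_j$. For every event $\mathcal A$ determined by $W_j$, Pinsker's inequality and the Donsker--Varadhan inequality with test function $\one_{\mathcal A}$ give, respectively,
\begin{align}
 J_j(p)&\ge2\,\P(E)\bigl(\P(\mathcal A\mid E)-\P(\mathcal A)\bigr)^2,\label{eq:pinsker}\\
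 \P(\mathcal A\cap E)&\le2\,\P(\mathcal A)\,\P(E)+J_j(p).\label{eq:dv}
\end{align}

\paragraph{Trades at extreme prices are informative.} Let $q_S$ be a $\frac34$-quantile of $S$, let $q_B$ be a $\frac14$-quantile of $B$, and put $\delta=(q_B-q_S)_+$. Consider a regular price with $6\epsilon_j\le q_S-p<12\epsilon_j$, and let $\mathcal A=\{S_j<q_S-3\epsilon_j\}$. Then $\P(\mathcal A)\le0.752$, while $\P(\mathcal A\mid Y_p=1)\ge0.998$ if $\alpha(p)>0$. By \eqref{eq:pinsker},
\[
 \alpha(p)\le10J_j(p)\le10\overline D/a_j .
\]
These intervals, for $j\ge1$, cover all prices below $q_S$ at which trade is possible. By \eqref{eq:weights}, $\int_{-\infty}^{q_S}\alpha\le60\overline D$. The same argument applies above $q_B$, so
\[
 \Gamma\le120\overline D+\delta .
\]
If $\delta\le\overline D$, then any regular price with $D(p)\ge\overline D/2$ satisfies $\Loss(p)\le\Gamma\le242D(p)$, and we are done. From now on assume that
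\begin{equation}\label{eq:sep}
 \delta>\overline D,\qquad\text{so that}\qquad\mu\le\Gamma\le121\delta .
\end{equation}
Let $p_0$ be a regular price in the middle third of $[q_S,q_B]$, and let $F=\{Y_{p_0}=0\}$. The choice of quantiles gives $\P(F)\le\frac12$. We show that $p_0$ has the required property, and we may assume that $\P(F)>0$.

\paragraph{Failures are informative.} Choose $j$ with $\delta/36<\epsilon_j\le\delta/18$, and let
\[
 \mathcal A=\{S_j>q_S+\delta/6\}\cup\{B_j<q_B-\delta/6\}.
\]
Then $\P(\mathcal A)\le0.504$. On $F$, either $S>q_S+\delta/3$ or $B<q_B-\delta/3$, so $\P(\mathcal A\mid F)\ge0.998$. By \eqref{eq:pinsker}, $J_j(p_0)\ge\P(F)/3$, and hence
\begin{equation}\label{eq:fail}
 \delta\,\P(F)\le108\,\epsilon_jJ_j(p_0)\le108\,D(p_0).
\end{equation}

\paragraph{The variance is not too large.} We claim that
\begin{equation}\label{eq:var}
 \sigma\le\sqrt R\,\delta .
\end{equation}
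Suppose not. Then $\sigma>10^5\Gamma$ by \eqref{eq:sep}. We will find a regular price with $\Delta(p)\ge\sigma/128$. This gives $\overline D\ge\sigma/(128d)>\delta$, contradicting \eqref{eq:sep}.

If $\sd(Z\mid F^c)\le\sigma/2$, then Lemma~\ref{lem:old}(b) gives $\Delta(p_0)\ge\sigma/16$. Otherwise $\E[Z^2\one_{F^c}]\ge\sigma^2/8$. Since $Z\ge0$ on $F^c$, it follows that
\[
 \E\bigl[Z^2\one_{F^c}\one\{Z>\sigma/4\}\bigr]\ge\sigma^2/16 .
\]
Because $\int\alpha=\Gamma$, there are regular prices $p_-\in[p_0-\sigma/8,p_0]$ and $p_+\in[p_0,p_0+\sigma/8]$ with $\alpha(p_\pm)\le16\Gamma/\sigma$. An interval of length greater than $\sigma/4$ that contains $p_0$ also contains $p_-$ or $p_+$. So for one of these two prices $p$, the event $E=\{Y_p=1\}$ satisfies
\[
 \|Z\one_E\|_{L^2}\ge\sigma/\sqrt{32}\qquad\text{and}\qquad\sqrt{\P(E)}\le0.02 .
\]
We also have $|\mu|\le\sigma$. Indeed $\mu\le\Gamma\le\sigma$, and $\mu\ge-\sigma$ because $Z$ has a nonnegative median and the mean is within $\sigma$ of every median. Lemma~\ref{lem:old}(b) now yields
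\[
 \sqrt{2\sigma\Delta(p)}\ge\|Z\one_E\|_{L^2}-(|\mu|+\sigma)\sqrt{\P(E)}\ge\sigma/8 .
\]
Thus $\Delta(p)\ge\sigma/128$, which proves \eqref{eq:var}.

\paragraph{Paying for the lost gain.} Split the loss according to the size of the gap:
\begin{equation}\label{eq:split}
 \Loss(p_0)\le\delta\,\P(F)+\int_\delta^{R\delta}\P(Z>t,\,F)\,dt+\E\bigl[Z\one\{Z>R\delta\}\one_F\bigr].
\end{equation}

The noisy copies pay for the integral. Its integrand vanishes for $t>4$. Put $\beta=8\sqrt{\ln R}$. For $t\le4$, choose $j\ge1$ with $\beta\epsilon_j\le t<2\beta\epsilon_j$, and let $\mathcal A=\{B_j-S_j>t/2\}$. The error in $B_j-S_j$ is symmetric and has variance at most $2t^2/\beta^2$. Hence
\[
 \P(Z>t,\,F)\le2\,\P(\mathcal A\cap F),\qquad\P(\mathcal A)\le\P(Z>t/4)+e^{-\beta^2/64}=\P(Z>t/4)+\frac1R .
\]
By \eqref{eq:dv}, the integrand is at most $4\,\P(F)\bigl(\P(Z>t/4)+1/R\bigr)+2J_j(p_0)$. Each $j$ is used on an interval of length at most $\beta\epsilon_j\le a_j$. So the integral is at most
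\[
 4\,\P(F)(4\Gamma+\delta)+2D(p_0)\le1940\,\delta\,\P(F)+2D(p_0).
\]

The variance pays for the last term of \eqref{eq:split}. If $Z>R\delta$, then $Z-\mu\ge Z/2$ by \eqref{eq:sep}, so $Z\le4(Z-\mu)^2/(R\delta)$. Lemma~\ref{lem:old}(b) and \eqref{eq:var} bound the last term by
\[
 \frac4{R\delta}\bigl(2\sigma^2\,\P(F)+4\sigma\Delta(p_0)\bigr)\le8\delta\,\P(F)+\frac{16\Delta(p_0)}{\sqrt R}\le8\delta\,\P(F)+D(p_0).
\]
Adding the three terms and using \eqref{eq:fail}, we obtain
\[
 \Loss(p_0)\le1949\,\delta\,\P(F)+3D(p_0)\le2^{18}D(p_0).
\]
This proves the lemma. \qed

\section{A Logarithmic Separation}

Sakaue \cite{Sakaue} proves a logarithmic lower bound for small-loss convex optimization on the simplex. The following bound holds in contextual search, where the learner sees the context before it acts.

\begin{proposition}\label{prop:sep}
Let $K=\Ball_1^d$ and $X=\{e_1,\dots,e_d\}$. Then $\lambda\le\sqrt{2\ln(2d)}$ and $V_{\rm full}\le1$, but $V_{\rm search}\ge c\log d/\log\log d$ for all sufficiently large $d$.
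\end{proposition}

\begin{proof}
Taking $A=I$ gives $\lambda\le\E\|G\|_\infty\le\sqrt{2\ln(2d)}$. With full feedback, posting zero on the first appearance of each coordinate and the true value afterwards costs at most $\|z\|_1\le1$.

Let $n$ be the largest integer for which $\rho=4n^2$ satisfies $\rho^n\le d^{1/4}$, so that $n=\Theta(\log d/\log\log d)$. Put $\delta=1/(2(n+1)d)$. Independently for each $i$, let $z_i=\delta\rho^{k_i}$, where $k_i\in\{0,\dots,n\}$ and $\P(k_i\ge j)=\rho^{-j}$ for $0\le j\le n$. Then $\E z_i\le1/(2d)$ and $z_i\le d^{-3/4}$. Hoeffding's inequality gives $\P(z\notin K)\le e^{-\sqrt d/2}$. Present each context $n$ times in a row. We may assume that prices lie in $[0,1]$, so the event $z\notin K$ contributes only $o(1)$ to the expected loss.

Fix a coordinate. Let $c_j$ be the least expected loss over $n-j$ rounds under the law conditioned on $k_i\ge j$, measured in units of $\delta\rho^j$. Thus $c_n=0$. For $j<n$, consider the first price $p$.
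\begin{itemize}
\item If $p>\delta\rho^{j+1}$, the event $k_i=j$ alone costs at least $(1-1/\rho)(\rho-1)\ge n^2$ units in expectation.
\item If $p\le\delta\rho^{j+1}$, each level $l\ge j+2$ has conditional probability at least $\rho^{j-l}/2$ and costs at least $\rho^{l-j}/2$ units. The round therefore costs at least $(n-j-1)/4$. Now tell the learner whether $k_i=j$, which determines the feedback. With probability $1/\rho$ the game continues at level $j+1$, where the unit is $\rho$ times larger.
\end{itemize}
Hence $c_j\ge\min\{n^2,(n-j-1)/4+c_{j+1}\}$, and induction gives $c_0\ge n(n-1)/8$. Summing over the independent coordinates, the expected loss on the event $z\in K$ is at least $d\delta\,n(n-1)/8-o(1)\ge cn$.
\end{proof}

\end{document}
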